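\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\qed{\hfill\rule{6pt}{6pt}\medskip}
\newenvironment{proof}{\noindent{\it Proof.}}{\qed}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\def\cK{\mathcal K}\def\cD{\mathcal D}\def\cT{\mathcal T}\def\cS{\mathcal S}
\def\cF{\mathcal F}\def\cQ{\mathcal Q}\def\cI{\mathcal I}\def\cC{\mathcal C}
\def\E{\mathbb E}\def\P{\mathbb P}\def\ve{\varepsilon}

\begin{document}

\title{Stability and Tur\'an numbers of linear hypergraphs via Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $r$-graph $F$ on at most $m+1$ vertices, let $H^F_{m+1}$ be the expanded $(m+1)$-clique with an embedded $F$. Brandt, Irwin and Jiang proved that $ex(n,H^F_{m+1})=|T_r(n,m)|$ for large $n$, assuming a bound on the Lagrangian density of $F$, stability when that bound is attained, and a vertex of degree at most one when $F$ has $m+1$ vertices. For $m$ large in terms of $r$, we prove this conclusion without any of the three assumptions for every linear $F$ and for every $F$ of maximum degree at most $c_rm$. We also obtain stability and uniqueness. This proves a conjecture of Yan and Peng, and determines the Tur\'an number of every Steiner system $S(2,r,v)$ with $v$ large. For all $m\ge r$ and all $F$ with an uncovered pair, we replace the degree-one assumption by a condition which, given stability, is necessary and sufficient for $T_r(n,m)$ to be the unique extremal graph.
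\end{abstract}

\section{Introduction}

The Tur\'an number $ex(n,H)$ of an $r$-uniform hypergraph ($r$-graph) $H$ is the largest size of an $H$-free $r$-graph on $n$ vertices. Its Tur\'an density is $\pi(H)=\lim_n ex(n,H)/\binom nr$. For $r\ge3$ these are known for few $H$; see the survey \cite{survey}. In many of the solved cases the extremal graph is $T_r(n,m)$. This graph has $m$ parts of sizes as equal as possible, and its edges are the $r$-sets meeting each part at most once.

Brandt, Irwin and Jiang \cite{BIJ} gave a general theorem of this kind. To apply it one must first bound a Lagrangian density, and it does not apply to hypergraphs that cover all their pairs. In this paper we prove an unconditional theorem for all large linear hypergraphs, including those that cover all their pairs.

\section{History}

\subsection{Expanded cliques}

Let $F$ be an $r$-graph on at most $m+1$ vertices. Add isolated vertices until there are $m+1$, and call these $m+1$ vertices the {\it core}. Through each pair of the core that lies in no edge of $F$, add an edge containing $r-2$ new vertices of its own. The result is $H^F_{m+1}$. The family $\cK^F_{m+1}$ consists of the $r$-graphs having an $(m+1)$-set that contains a copy of $F$ and each of whose pairs lies in an edge.

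Mubayi \cite{Mub} and Pikhurko \cite{Pik} solved the Tur\'an problems for $\cK^F_{m+1}$ and $H^F_{m+1}$ when $F$ is empty. Sidorenko \cite{Sid} and Keevash \cite{survey} obtained density results for other $F$. Exact versions are due to Brandt, Irwin and Jiang \cite{BIJ} and to Norin and Yepremyan \cite{NY}. Liu, Mubayi and Reiher \cite{LMR} later gave shorter proofs that yield minimum degree stability. In the notation of Section 3, the main theorem of \cite{BIJ} is the following.

\begin{theorem}{\rm\cite{BIJ}}\label{old}
Suppose that $F$ has at most $m$ vertices, or has $m+1$ vertices including one of degree $1$. Suppose also that $\pi_\lambda(F)<\lambda_m$, or that $\pi_\lambda(F)=\lambda_m$ and $\cK^F_{m+1}$ is $m$-stable. Then $ex(n,H^F_{m+1})=|T_r(n,m)|$ for all large $n$.
\end{theorem}

\subsection{Lagrangian densities of linear hypergraphs}

An $r$-graph is {\it linear} if any two edges share at most one vertex. Every $F$ on $m+1$ vertices has $\pi_\lambda(F)\ge\lambda_m$. Yan and Peng call $F$ {\it $\lambda$-perfect} if equality holds, and they conjectured that for each $r$ all sufficiently large linear $r$-graphs are $\lambda$-perfect \cite{YP1,YP2}. Known $\lambda$-perfect linear hypergraphs include $3$-uniform matchings \cite{HK,JPW}, short $3$-uniform linear paths \cite{WP}, the $3$-uniform linear triangle \cite{YP1}, and certain disjoint unions \cite{YP2}.

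\subsection{Steiner systems}

A Steiner system $S(2,r,v)$ is a linear $r$-graph on $v$ vertices in which every pair lies in an edge. For such an $F$ we have $H^F_v=F$. The Fano plane has Tur\'an density $3/4$ \cite{dCF}, and its Tur\'an number was found in \cite{FS,KS}. Bounds for other projective geometries appear in \cite{Cio,DM,KeePG}.

\section{Notations and definitions}

Throughout, $r\ge3$ is fixed. An $r$-graph $G$ has $n(G)$ vertices and $|G|$ edges, and $d_G(S)$ is the number of edges containing $S$. A {\it non-edge} is an $r$-set of vertices that is not an edge, and $\overline G$ is the $r$-graph of non-edges. We say that $G$ {\it covers pairs} if every pair lies in an edge. It is {\it $m$-partite} if its vertices can be split into $m$ parts that each edge meets at most once.

A {\it weighting} is a probability distribution $\mu$ on $V(G)$. Let $p_G(\mu)=r!\sum_{e\in G}\prod_{x\in e}\mu(x)$; this is the probability that $r$ independent samples form an edge. Put
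$$\lambda(G)=\max_\mu p_G(\mu),\qquad \pi_\lambda(F)=\sup\{\lambda(G):F\not\subseteq G\},\qquad \lambda_m=\lambda(K^r_m)=\frac{m(m-1)\cdots(m-r+1)}{m^r}.$$
As in \cite{BIJ}, $\cK^F_{m+1}$ is {\it $m$-stable} if for every $\ve>0$ there is $\delta>0$ such that, for large $n$, every $\cK^F_{m+1}$-free $r$-graph with $n$ vertices and more than $(\lambda_m-\delta)\binom nr$ edges becomes $m$-partite after deleting at most $\ve n$ vertices.

We write $a\gg b$ when $b>0$ is sufficiently small in terms of $a$ and the constants chosen earlier. We use the Chernoff and bounded differences inequalities, and the following form of the local lemma. For independent variables see \cite{AS}. For bijections it follows from the criterion of Lu and Sz\'ekely \cite{LS}, as stated in \cite[Theorem 1.1]{HS}, on giving each event the weight twice its probability.

\begin{lemma}\label{LLL}
Let $c_0=1/(8r)$. Consider independent random variables, or independent uniformly random bijections, and finitely many bad events, each prescribing at most $r$ values. Suppose that for each variable, respectively each element of a domain or range, the bad events mentioning it have total probability at most $c_0$. Then some outcome avoids all bad events.
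\end{lemma}

\section{Main results}

\begin{theorem}\label{main}{\bf(Main Theorem)}
For every $r\ge3$ there are $c>0$ and $m_0$ such that the following holds for $m\ge m_0$. Let $F$ be an $r$-graph on at most $m+1$ vertices that is linear or has maximum degree at most $cm$. Then $\pi_\lambda(F)\le\lambda_m$, the family $\cK^F_{m+1}$ is $m$-stable, and for all large $n$
$$ex(n,H^F_{m+1})=|T_r(n,m)|,$$
with $T_r(n,m)$ as the only extremal graph.
\end{theorem}

\begin{corollary}
Every sufficiently large linear $r$-graph is $\lambda$-perfect. If $F$ is a Steiner system $S(2,r,v)$ with $v>m_0$, then $ex(n,F)=|T_r(n,v-1)|$ for all large $n$.
\end{corollary}

For example, every large Steiner triple system on $v$ points has Tur\'an density $(v-2)(v-3)/(v-1)^2$. The corollary also covers the lines of $PG(d,q)$ for fixed $q$ and large $d$.

The Fano plane shows that $m$ must be large, since $3/4>\lambda_6$. If $n(F)=m+1$ and every pair lies in exactly two edges, then adding an edge to $T_r(n,m)$ creates no copy of $F$. So the theorem fails if pairs may lie in two edges, and the degree bound is best possible up to the value of $c$.

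Our second result holds for all $m\ge r$, and identifies what is needed in place of the degree-one vertex in Theorem \ref{old}.

\begin{definition}{\rm
An $r$-graph $F$ on $m+1$ vertices is {\it rigid} if it is contained in every $r$-graph obtained from $K^r_m$ by adding a vertex whose link has at least $\binom{m-1}{r-1}$ edges and covers all $m$ vertices.}
\end{definition}

Such a link has density at least $1-(r-1)/m$. By averaging, any $F$ with a vertex of degree less than $m/(r-1)$ is rigid, and it also has an uncovered pair. After isolated vertices are added, this includes every $F$ in Theorem \ref{old}. A related condition is part of the definition of sharply critical graphs in \cite{NY}, where the link of some vertex must in addition be a matching.

\begin{theorem}\label{exact}{\bf(Criterion for exactness)}
Let $m\ge r$ and $n(F)=m+1$. Suppose that $F$ has an uncovered pair, or that $F$ is linear and $m$ is large in terms of $r$. If $\cK^F_{m+1}$ is $m$-stable, then $T_r(n,m)$ is the unique extremal graph for $H^F_{m+1}$ for all large $n$ if and only if $F$ is rigid.
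\end{theorem}

We do not decide whether $\pi_\lambda(F)\le\lambda_m$ alone gives the exact result for an arbitrary $F$.

The main tool for Theorem \ref{main} is the following embedding theorem.

\begin{theorem}\label{embed}{\bf(Embedding)}
For every $C\ge1$ the following holds for large $N$. Let $G$ be an $r$-graph on $N+p$ vertices, where $0\le p\le CN$. Suppose that every vertex lies in at most $CN^{r-2}$ non-edges, every pair lies in at least $N^{r-2}/C$ edges, and $|\overline G|\le C(p+1)N^{r-2}$. Then $G$ contains every linear $r$-graph on $N$ vertices.
\end{theorem}

Since $C$ is arbitrary, the local lemma does not suffice here. The conflict-free matching theorems of \cite{DP,GJKKL,JMS} allow such densities, but they ask for polynomial savings in the codegrees, which we do not have.

We prove Theorem \ref{embed} in Sections 5 and 6 and apply it to Lagrangians in Section 7. Theorems \ref{exact} and \ref{main} are proved in Sections 8 and 9.

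\section{Placements with few conflicts}

Let $F$ be a linear $r$-graph on a set $U$ of $N$ {\it rows}. Let $M$ be an $r$-graph whose vertices, called {\it columns}, are split into layers $X_0,\dots,X_h$ of size $N$. Layer $0$ is {\it main} and the others are {\it spare}. A {\it placement} $\phi$ is a list of bijections $\phi_i:U\to X_i$; it puts the column $\phi_i(u)$ in the {\it slot} $(u,i)$. A {\it conflict} on $e\in F$ is a set of $r$ slots, one in each row of $e$, whose columns form an edge of $M$.

A set of $r-2$ rows {\it shelters} a pair $T$ of columns if no edge of $M$ consists of $T$ and one column from each of these rows. A random bijection is {\it $K$-spread} if any $j$ rows receive $j$ prescribed columns with probability at most $(K/N)^j$.

\begin{lemma}\label{place}
For all $C\ge1$, $h\ge0$ and $\ve>0$ there is $K$ such that the following holds for large $N$. Suppose that $M$ has maximum degree at most $CN^{r-2}$. Suppose that in a uniformly random placement, each pair meeting $X_0$ is sheltered by $r-2$ given rows with probability at least $1/C$. Let $\kappa=|M|/N^{r-2}$ if $h=0$, and $\kappa=N$ otherwise. Then there are jointly distributed placements $\phi,\psi$ and a set $\cD\subseteq F$ such that
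\begin{enumerate}
\item $\phi$ is uniformly distributed, $\psi_i=\phi_i$ for $i\ge1$, and $\psi_0$ is $K$-spread;
\item $\E|\cD|\le\ve\kappa$;
\item every conflict of $\psi$ on an edge outside $\cD$ is a conflict of $\phi$ and has at least two spare slots.
\end{enumerate}
\end{lemma}

We obtain $\psi$ by redrawing the main layer in small groups, avoiding conflicts while keeping the local distribution uniform. The proof borrows three devices from the semi-random method: replacing edges by subsets of large codegree \cite{CM}, sampling to remove short cycles \cite{AKPSS,DP}, and equalizing coin flips \cite{MR}.

\medskip
\begin{proof}
Implied constants may depend on $r,C,h$. Take $\ve\gg\eta$. For any $0<\theta\le\eta$ we can choose
$$\theta\gg\beta,1/\Lambda\gg q\gg1/t\gg1/L\gg1/D\gg1/R\gg\theta'.$$

\head{Step 1: seeds.}
Put $\rho(S)=d_M(S)/N^{r-|S|}$. Then $\rho(\emptyset)=O(\kappa/N^2)$, and $\rho(S)=O(1/N)$ when $|S|\le1$. Iterating $\theta\mapsto\theta'$ gives $\lceil2^r/\eta\rceil$ disjoint intervals $(\theta',\theta)$. For one of them, at most $\eta|M|$ edges have a subset $S$ with $\theta'<\rho(S)<\theta$. Fix this interval and its constants.

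A {\it seed} is a set $T$ with $\rho(T)\ge\theta$ whose proper subsets all have $\rho\le\theta'$. Seeds have at least two elements. An edge of $M$ that contains no seed is {\it residual}; there are at most $\eta|M|$ such edges. The seeds and residual edges form an antichain $\cT$. Each member has $\rho\ge\theta$, so double counting gives, for every $S$,
\begin{equation}\label{ext}
\sum_{T\in\cT,\ T\supseteq S}N^{-|T\setminus S|}\le2^r\rho(S)/\theta.
\end{equation}
In particular, each column lies in $O(1/\theta)$ seeds of size two.

\head{Step 2: groups and witnesses.}
Split the rows and each layer, independently and uniformly at random, among {\it groups} of prescribed sizes. A group $\Gamma$ has $|\Gamma|\in\{L,L+1\}$ rows and the same number of columns in each layer. An {\it entry} is a pair $(u,x)$ of a row and a column in one group. A placement {\it realizes} this entry if it puts $x$ in row $u$.

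Let $\phi$ be uniform among the placements that respect the groups. Unconditionally, $\phi$ is uniform. The placement $\psi$ will also respect the groups, so $\psi_0$ will be $3(L+1)$-spread. This gives item 1.

A {\it witness} consists of an edge $e\in F$, a set $T\in\cT$, and entries $(u_x,x)$, $x\in T$, whose rows are distinct and lie in $e$. It is realized if all these entries are. It is {\it residual} if $T$ is residual, a {\it pair witness} if $|T|=2$, and {\it large} otherwise. The other $r-2$ rows of a pair witness are its {\it side rows}. Let $s(w)$ be the probability, given the groups, that the side rows of $w$ shelter $T$ in $\phi$.

Discard the witnesses for which two rows of $e$ lie in one group. Let $\cI$ be the bipartite graph joining each remaining witness to the groups of the $r$ rows of $e$. An edge of $\cI$ is {\it thin} if it belongs to a large witness or comes from a side row. We further discard
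\begin{itemize}
\item every pair witness with $T\cap X_0\ne\emptyset$ and $s(w)<1/(2C)$;
\item every witness adjacent to a group of degree more than $D$;
\item every witness with a thin edge on a cycle of length at most $R$.
\end{itemize}

\head{Claim 1.} The expected number of discarded witnesses is at most $\ve\kappa/2$.

\medskip
{\it Proof of Claim 1.}
By \eqref{ext}, we expect $O(L^2\kappa/\theta)$ pair witnesses. Condition on the presence of one that meets $X_0$ and has its rows in distinct groups. Then $s(w)$ has mean at least $1/C-o(1)$. It depends on the $O(L)$ random columns in the groups of the side rows, and changes by $O(1/L)$ when one of these is replaced. Hence $s(w)<1/(2C)$ has probability $\exp(-\Omega(L))+o(1)$, which is small enough.

In the rest of this claim, implied constants may also depend on $\theta$ and $L$, and on $R$ when we count cycles, but not on $\theta'$. We count short sequences of witnesses by adding one at a time, summing over the boundedly many patterns of coincidences. Call a row, column or group {\it old} if it belongs to an earlier witness. Suppose that $a$ rows of the new edge $e$ lie in old groups, that $a_0$ of them are old, and that $S$ is the set of old columns of $T$. Then $|S|\le a$. A new row or column lies in a prescribed group with probability $O(1/N)$, and two rows lie in at most one edge. By \eqref{ext}, the new witness multiplies the expected count by
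\begin{equation}\label{factor}
O\big(N^{\max\{2-a_0,0\}-(a-a_0)}\rho(S)\big).
\end{equation}
This is $O(\kappa)$ for the first witness and $O(1)$ whenever $a\ge1$. Requiring two rows in one group costs another factor $O(1/N)$. We expect $O(\kappa)$ pairs of witnesses with a common group, so the degree rule discards $O(\kappa/D)$ witnesses.

Suppose that the thin edge from $w$ to the group of its row $u$ lies on a short cycle. Take a shortest path in $\cI-w$ from this group to another group of $w$, with witnesses $w_1,\dots,w_j$. Only $w_1$ and $w_j$ meet groups of $w$. Add $w$ after $w_1,\dots,w_j$, so that $a\ge2$. If $S\ne T$, then \eqref{factor} is $O(\theta')$, because $T$ is a seed.

Suppose that $S=T$. Then $a\ge3$, since $|T|\ge3$ or $u$ is a side row. No $w_i$ lies on the edge $e$ of $w$. Otherwise $j=1$, the column set of $w_1$ contains $T$ and so equals $T$, and $w_1=w$. By linearity $a_0\le2$, and \eqref{factor} is $O(1/N)$. So the cycle rule discards $O(\theta'\kappa)$ witnesses.
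\qed

\head{Step 3: redrawing the main layer.}
Fix the groups, and consider only the surviving witnesses. Let $\alpha(w)$ be the probability that $\phi$ realizes $w$. Color the groups with $rD$ colors so that the groups of each witness have distinct colors. Starting from $\phi$, we update the groups in order of color.

A pair witness or large witness is {\it passive} if all its columns are spare, and {\it active} otherwise. The {\it head} of an active witness is its main entry whose group comes last. An edge of $F$ is {\it guarded} if $\phi$ realizes a passive witness on it. Declare each group {\it frozen} independently with probability $\beta$.

Consider the turn of a group $\Gamma$. An active witness with head $v$ in $\Gamma$ is {\it armed} if its other entries are currently realized. An armed witness {\it blocks} $v$, unless it is a pair witness whose side rows lie in frozen groups and shelter its pair in $\phi$. With $w$ ranging over the witnesses with head $v$, put
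$$\ell_v=\sum_{w\text{ large}}|\Gamma|\alpha(w),\qquad q_v=\prod_{w\text{ large}}\big(1-|\Gamma|\alpha(w)\big)\prod_{w\text{ armed pair}}\beta^{r-2}s(w).$$
Let $b_v$ be $\ell_v$ plus the number of armed pair witnesses with head $v$; this number is $O(1/\theta)$. Call $v$ {\it overloaded} if $\ell_v>\Lambda$. If $v$ is not overloaded, then $q_v\ge q$.

A frozen group is left unchanged. Otherwise let $\Pi$ be the set of bijections from the rows of $\Gamma$ to its main columns that leave the set of conflicts on each guarded edge unchanged. Take the rows of $\Gamma$ in a uniformly random order. For a row $u$, let $P_u$ be the law of its column under a uniform member of $\Pi$, conditioned on the choices for the earlier rows. Draw $t$ independent {\it proposals} $v=(u,x)$ from $P_u$.
\begin{itemize}
\item A proposal that is overloaded, or repeats an earlier proposal, {\it passes} with probability $q$.
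\item Any other proposal fails if it is blocked, and otherwise passes with probability $q/q_v$.
\end{itemize}
The row takes the first proposal that passes, or the first proposal if none does. Let $\psi$ be the final placement.

In the {\it ideal process}, every proposal instead passes independently with probability $q$. Then row $u$ gets a column with law $P_u$, so $\Gamma$ gets a uniform member of $\Pi$. The sets $\Pi$ are the classes of an equivalence relation determined by the rest of the placement. Hence the ideal placement is at all times uniform among those respecting the groups, independently of the frozen set and of the orders of the rows.

The update of $\Gamma$ reads other groups in two ways. It reads {\it openly} the groups of the passive witnesses at $\Gamma$, and the group of the other entry of each pair witness with head in $\Gamma$. This determines $\Pi$ and all $q_v$ and $b_v$. To decide blocking, it also reads {\it thinly} the groups of the other entries of large witnesses, and of the side rows of pair witnesses, with head in $\Gamma$.

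\head{Claim 2.} Let $\cS$ consist of one group, or of the groups of a residual witness. The updates in $\cS$, with the data that they read openly, have the same joint law as in the ideal process. Given the initial data of a group and the data it reads openly, the sets of witnesses blocking its main entries $v$ are independent. The set for $v$ is empty with probability $q_v$ and has expected size at most $b_v$.

\medskip
{\it Proof of Claim 2.}
Each group has its own independent randomness: its part of $\phi$, whether it is frozen, and the choices in its update. We use induction on the largest color in $\cS$. Trace the readings back from $\cS$, continuing whenever a reading needs the updated value of an earlier group. Together with the residual witness, if there is one, they form a connected subgraph of $\cI$ of radius at most $2rD+3$. In a graph of this radius, an edge that lies on a cycle lies on one of length at most $R$. So every thin edge is a bridge of this subgraph.

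Let $\cQ$ be the set of groups reached from $\cS$ by tracing only open readings. Consider a thin reading of $\Gamma'$ through $w$, made by one of the updates so traced. No other reading uses the bridge $w\Gamma'$. Hence $\cQ$ lies on one side of this bridge, and all groups that affect the answer lie on the other. These far sides are disjoint for different thin readings. The answers are therefore independent of each other and of the randomness in $\cQ$.

By induction, an entry in $\Gamma'$ is realized with probability $1/|\Gamma'|$. This gives the assertions about blocking. The thin readings for an entry $v$ affect at most one proposal, and that proposal passes with conditional probability $q_v\cdot q/q_v=q$. So the updates traced in $\cQ$ run as in the ideal process.
\qed

\head{Step 4: the exceptional edges.}
Let $\cD$ consist of the edges carrying a discarded witness, a residual witness realized by $\psi$, or a witness that blocks an entry of $\psi$.

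A conflict of $\psi$ on $e\notin\cD$ contains a member of $\cT$, and so gives a realized surviving witness that is not residual. Suppose this witness were active. It was armed and did not block its head, so its side rows are frozen and shelter its pair. This is impossible in a conflict. Hence the witness is passive and $e$ is guarded, which proves item 3.

It remains to bound $\E|\cD|$. Let $\Sigma=\sum_w\alpha(w)$. Averaged over the groups, this counts witnesses realized by a uniform placement, so $\E\Sigma=O(\kappa/\theta)$ by \eqref{ext}. Likewise, by Claim 2, we expect $O(\eta\kappa)$ residual witnesses to be realized by $\psi$. Claim 2 also gives, whether or not the group of $v$ is frozen,
\begin{equation}\label{bv}
\E\big[b_v\mathbf 1(\psi\text{ realizes }v)\big]=\sum_{w\text{ with head }v}\alpha(w).
\end{equation}
In a group that is not frozen we may replace the indicator by $P_u(x)$, where $v=(u,x)$.

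A blocked entry $v$ of $\psi$ arises in one of the following four ways. In each, the event described is conditionally independent of the thin readings for $v$, so we may count the blocking witnesses using $b_v$.

(a) The group is frozen and $\phi$ realizes $v$. By \eqref{bv} this contributes at most $\beta\Sigma$.

(b) The first proposal is $v$ and the other $t-1$ fail. This contributes at most $(1-q)^{t-1}\Sigma$.

(c) The entry $v$ is overloaded and is chosen. This contributes at most $\Lambda^{-1}\sum_w\alpha(w)\ell_v$, where $v$ is the head of $w$. A large witness $w'\ne w$ with head $v$ shares only the group $\Gamma$ of $v$ with $w$. So $\alpha(w)|\Gamma|\alpha(w')$ is the probability that $\phi$ realizes both. The terms with $w'=w$ sum to at most $\Sigma$. Applying \eqref{ext} twice, the expected contribution is $O(\kappa/(\theta^2\Lambda))$.

(d) The entry $v$ is not overloaded and is proposed twice. This contributes at most $t^2\sum_v\E[b_vP_u(x)^2]$, summed over such $v$. If $h=0$, then $P_u$ is uniform on the $j$ remaining columns, where $j$ is uniform in $\{1,\dots,|\Gamma|\}$. Since \eqref{bv} holds given the order of the rows, the contribution is $O(t^2\Sigma\log L/L)$.

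Now let $h>0$, and suppose that $g$ guarded edges meet $\Gamma$. Then $\Pi$ is the class of a uniform bijection in a partition with $\exp(O(g))$ classes. Hence $\E\log|\Pi|\ge\log|\Gamma|!-O(\E g)$. Let $\delta_u$ be $\log|\Gamma|$ minus the entropy of $P_u$. The chain rule gives $\sum_{u\in\Gamma}\E\delta_u\le|\Gamma|+O(\E g)$, so the sum over all rows is $O(N/\theta)$. Separating the atoms larger than $L^{-1/2}$ gives
$$\sum_xP_u(x)^2\le L^{-1/2}+2(\delta_u+1)/\log L.$$
As $b_v\le2\Lambda$, the expected contribution is $O(t^2\Lambda N/(\theta\log L))$.

By the choice of constants, all these contributions total at most $\ve\kappa/2$. With Claim 1, this proves item 2.
\end{proof}

\section{Removing the last conflicts and proof of Theorem \ref{embed}}

{\bf Proof of Theorem \ref{embed}:}
Let $F$ be a linear $r$-graph on $N$ rows. Let $\gamma>0$ be a small constant, determined in Case 1.

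\head{Case 1: $p<\gamma N$.}
We set aside a $p$-set $P$ and apply Lemma \ref{place} with $h=0$, $X_0=V(G)\setminus P$, $M=\overline G[X_0]$ and $\ve=c_0/(8rC)$. For small $\gamma$ its hypotheses hold with $2C$ in place of $C$, so $K$ does not depend on $\gamma$. All conflicts of $\psi$ lie on edges of $\cD$, and $\E|\cD|\le\ve C(p+1)$. If $p=0$, some outcome has no conflict. So let $p\ge1$. Implied constants may now depend on $K$, but not on $\gamma$.

For $S\subseteq X_0$ with $|S|<r$, let $\omega(S)$ be the probability that $S$ and $r-|S|$ independent uniform vertices of $P$ form a non-edge. For random $P$, the expectation of $\sum_{|S|=j}\omega(S)$ is at most $r!|\overline G|N^{j-r}$. So we may fix $P$ with
$$\sum_{|S|=j}\omega(S)=O(\gamma N^{j-1})\qquad(0\le j<r).$$
A nonempty set $S$ has {\it level} $i\ge0$ if $2^{-i-1}<\omega(S)\le2^{-i}$. Put
$$a_i=r!\,N\sum_{S\text{ of level }i}(K/N)^{|S|},\qquad n_i=\left\lceil c_02^{i/2}/10+a_i/\sqrt\gamma\,\right\rceil.$$
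Then $\sum_i2^{-i}a_i=O(\gamma)$. A {\it batch} at a row $u$ is, for some $i$, a family of $n_i$ sets of rows whose images under $\psi$ have level $i$, and which lie in $e\setminus\{u\}$ for distinct edges $e\ni u$. By linearity these sets are disjoint.

Let $B$ start as the union of a maximal disjoint family of edges carrying conflicts. While some $u\in B$ has a batch disjoint from $B$, add the rows of that batch to $B$. We bound the growth by counting chains, in the spirit of the witness trees of \cite{MT}. Each added row ends a chain consisting of an edge with a conflict, a batch at one of its rows, a batch at a row of that batch, and so on. The members of a chain occupy disjoint sets of rows. Since $\psi$ is $K$-spread, the expected number of chains with $j$ batches and a marked last row is $O(p)\sigma^j$, where
$$\sigma=\sum_irn_i\frac{a_i^{n_i}}{n_i!}\le\sum_irn_i(3\sqrt\gamma)^{n_i}=O(\sqrt\gamma).$$
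So for small $\gamma$ we have $\E|B|\le2r\ve Cp+O(\sqrt\gamma\,p)\le c_0p/2$. Fix an outcome with $|B|\le c_0p/2$.

Keep $\psi$ outside $B$, and send the rows of $B$ to independent uniform vertices of $P$. Edges missing $B$ are mapped to edges of $G$. For $u\in B$, fewer than $n_i$ edges $e\ni u$ have $\psi(e\setminus B)$ of level $i$. So the events that $u$ collides with another row, or that an edge through $u$ is mapped to a non-edge, have total probability at most
$$|B|/p+N\omega(\emptyset)+\sum_i2^{-i}(n_i-1)\le0.5c_0+0.35c_0+O(\sqrt\gamma)\le c_0.$$
Lemma \ref{LLL} gives an embedding.

\head{Case 2: $p\ge\gamma N$.}
Implied constants may now depend on $\gamma$. Let $h=8r(2r+1)$. Choose disjoint random sets $X_0,Y\subseteq V(G)$ of sizes $N$ and $\lceil\gamma N\rceil$. Each spare layer consists of $N$ copies of vertices of $Y$, with multiplicities as equal as possible. Let $M$ consist of the $r$-sets of columns whose underlying vertices do not form an edge of $G$. Its maximum degree is $O(N^{r-2})$.

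The link of each pair in $G$ has density $\Omega(1)$. Apply H\"older's inequality $r-2$ times. We find that a proportion $\Omega(1)$ of the $(r-2)\times(h+1)$ arrays of vertices have the property that every choice of one vertex per row lies in this link. By bounded differences, we may fix $X_0$ and $Y$ so that, for every pair, the same holds among the arrays whose rows lie in $X_0\times Y^h$. So the hypotheses of Lemma \ref{place} hold.

An {\it obstacle} of the uniform placement $\phi$ is a conflict, or a pair of slots in different rows holding copies of one vertex. A {\it forest} is a sequence of obstacles, each sharing at most one slot with the union of the earlier ones. A set $A$ of rows {\it generates} the forest if each member has at least two rows that lie in $A$ or in earlier members.

\head{Claim 3.} There is $\delta>0$ such that, with probability $1-o(1)$, no set $A$ with $1\le|A|\le\delta N$ generates a forest with $2|A|$ members.

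\medskip
{\it Proof of Claim 3.}
Fix $A$ and let $a=|A|$. A member with $j$ new slots can be filled so as to be an obstacle in $O(N^{j-1})$ ways. Any $j$ slots receive prescribed columns with probability at most $(3/N)^j$. So a given candidate forest occurs with probability $O(1/N)^{2a}$.

We count the candidates as unordered families. Number the rows of $A$. Give a member with at least two numbered rows the code $(j,i,z)$. Here $i<j$ are its two smallest numbers, and $z$ identifies it among the $O(1)$ possible obstacles through these two rows. Repeatedly list the unlisted member with the lexicographically least code, and number its new rows in a fixed order. The listed codes increase, so the set of codes determines the family. There are $O(a^2)$ possible codes, and hence $O(a)^{2a}$ families. Finally, for small $\delta$,
$$\sum_{1\le a\le\delta N}\binom NaO(a/N)^{2a}=\sum_{1\le a\le\delta N}O(a/N)^a=o(1).$$
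This proves the claim.
\qed

Apply Lemma \ref{place} with $\delta\gg\ve$. Fix an outcome in which Claim 3 holds and the union $B_0$ of the edges in $\cD$ has at most $\delta N/(10r)$ rows.

We grow forests $\cF_0,\cF_1,\dots$, all initially empty. Let $Y_j$ be the set of slots of $\cF_j$, and let $B_{j+1}$ be the set of rows whose $h$ spare slots all lie in $Y_j$. Let $S_j$ consist of the rows of $B_i$ and of $Y_i$ over all $i\ge j$. As long as, for some $j$, there is an obstacle with at least two rows in $S_j$ and at most one slot in $Y_j$, append it to $\cF_j$.

All these sets only grow, so $A_j=B_j\cup S_{j+1}$ generates $\cF_j$. While $|S_0|\le\delta N$, Claim 3 gives
$$|S_j|\le(2r+1)|A_j|,\qquad|B_{j+1}|\le2r|A_j|/h.$$
If $|A_{j+1}|\le2|B_{j+1}|$, then $|S_{j+1}|\le|A_j|/2$ by the choice of $h$, and so $|A_j|\le2|B_j|$. By downward induction these inequalities hold for all $j$. Hence $|S_{j+1}|\le|S_j|/2$ and $|S_0|\le(4r+2)|B_0|\le\delta N/2$. One step adds at most $r$ rows to $S_0$. So the bounds persist, and the procedure stops.

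Now choose one slot in each row. A row outside $S_0$ takes its main slot. A row in $S_j\setminus S_{j+1}$ is not in $B_{j+1}$, and takes a spare slot outside $Y_j$. Suppose that the chosen slots contain an obstacle with two rows in $S_0$. Take $j$ largest such that it has two rows in $S_j$. It has two slots in $Y_j$, since the procedure has stopped. These are chosen slots, so their rows lie in $S_{j+1}$, a contradiction.

Map each row to the vertex that $\psi$ puts in its chosen slot. By the last paragraph this map is injective. A conflict of $\psi$ among the chosen slots would be a conflict of $\phi$ with two rows in $S_0$. For edges outside $\cD$ this is item 3 of Lemma \ref{place}, and edges of $\cD$ use only spare slots. So there is no such conflict, and we have embedded $F$.
\qed

\section{Embedding at a local maximum of the Lagrangian}

In this section $N=m+1$. Implied constants depend only on $r$ unless stated otherwise.

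\begin{proposition}\label{local}
There is $c>0$ such that the following holds for large $m$. Let $G$ cover pairs and have at least $N$ vertices. Let $\mu$ be a strictly positive local maximum of $p_G$ with $p_G(\mu)\ge\lambda_m-m^{-3}$. Then $G$ contains every $r$-graph on $N$ vertices that is linear or has maximum degree at most $cm$.
\end{proposition}

Some pairs of $G$ may have tiny codegree. When we need such a pair, we use a specified edge through it. A {\it sunflower} with {\it center} $Z$ is a family of edges $Z\cup P$ whose {\it petals} $P$ are disjoint from $Z$ and from each other.

\begin{lemma}\label{sun}
For small $c_1>0$ and large $N$ the following holds. Let $G$ have $N$ vertices and contain a sunflower $\cS$, possibly empty, with at most $c_1N$ edges and center $Z$, where $|Z|\le1$. Let $M$ be the set of non-edges meeting each edge of $\cS$ at most once. If each vertex outside $Z$ lies in at most $c_1N^{r-2}$ members of $M$, then $G$ contains every linear $F$ on $N$ vertices.
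\end{lemma}
\begin{proof}
We may assume that $F$ is a maximal linear $r$-graph. Then every $r$-set contains a covered pair, so $|F|=\Omega(N^2)$. Hence $F$ has a sunflower with a center of size $|Z|$ and with $s$ edges, where $\Omega(N)\le s\le N/(4r)$. Since $|M|\le c_1N^{r-1}$, we can extend $\cS$ greedily to $s$ edges.

Order each petal, and map center to center. Take a random bijection between the petals, mapping each petal in order, and an independent random bijection between the other vertices. By linearity, an edge of $F$ that is mapped to a non-edge is mapped to a member of $M$. Each way of doing so has probability $O(N^{1-r})$ if the edge contains the center, and $O(N^{-r})$ otherwise. So the events mentioning a given petal or vertex, on either side, have total probability $O(c_1)$. Apply Lemma \ref{LLL}.
\end{proof}

Now let $G$ and $\mu$ be as in Proposition \ref{local}. Random vertices are independent samples from $\mu$. Put $\zeta=1-p_G(\mu)\le\binom r2/m+m^{-3}$. By the first-order conditions, any fixed vertex and $r-1$ random vertices fail to form an edge with probability exactly $\zeta$.

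Let $d(x,y)^2$ be the probability that $x$, $y$ and $r-2$ random vertices form an edge, with $d(x,y)\ge0$. It vanishes exactly when $x=y$. The second-order conditions say that $\sum_{x,y}d(x,y)^2a_xa_y\le0$ whenever $\sum_x a_x=0$. As in Schoenberg \cite{Sch}, it follows that $d$ is a metric. Indeed, the choice $a_x=d(y,z)$, $a_z=d(x,y)$, $a_y=-a_x-a_z$ gives $d(x,z)\le d(x,y)+d(y,z)$.

Fix $0\le\tau\le1/10$. Call $x,y$ {\it close} if $d(x,y)\le\tau$, and {\it near} if $\tau<d(x,y)\le1/2$. Let $B(x)$ be the set of vertices close to $x$, and let $b(x)=m\mu(B(x))$. Since $(1-\tau^2)\mu(B(x))\le\zeta$, we have $b(x)\le r^2$. Let $\cC$ be the event that two of $r$ random vertices are close. Define $k_1$ and $k_2$ by
$$\P(\text{not an edge, and not }\cC)=\binom r2\frac{k_1}{m^2},\qquad\P(\text{an edge, and }\cC)=\binom r2\frac{k_2}{m^2}.$$
Then $k_2\le r^2\tau^2m$. A near pair and $r-2$ random vertices give the first event with probability at least $1/2$. So two random vertices are near with probability $O(k_1/m^2)$.

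The next lemma uses the random order from the proof of the Caro--Wei bound (see \cite{AS}).

\begin{lemma}\label{sample}
There is a random set $X$ of at most $m^2$ vertices, no two of them close, with the following properties.
\begin{enumerate}
\item $\P(x\in X)\le6m\mu(x)$, and $\P(S\subseteq X)=O\big(\prod_{x\in S}m\mu(x)\big)$ for $|S|\le r$.
\item $\E|X|\ge m+k_1-k_2-O((k_1+1)/m)$.
\item Let $\kappa=|\overline G[X]|/N^{r-2}$, and let $W$ count the vertices of $X$ that are near another vertex of $X$. Then $\E\kappa$ and $\E W$ are $O(k_1)$, $\E(W|X|)=O(k_1m)$, and $|X|\le9m+W$.
\item For each $\alpha>0$ there is $\alpha'=\alpha'(r,\alpha)>0$ such that the following holds for large $m$ and any fixed set $g$ of at most $r$ vertices. With probability at least $1-m^{-5}$, each pair in $X\cup g$ at distance at least $\alpha$ is completed to an edge by at least $\alpha'm^{r-2}$ subsets of $X$.
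\end{enumerate}
\end{lemma}
\begin{proof}
Take random vertices $x_1,\dots,x_{m^2}$. Put $x_i$ in $X$ if no earlier term is close to it, and either $b(x_i)\ge1/3$ or $i\le6m$. Then $\P(x\in X)=\mu(x)\sum_i(1-b(x)/m)^{i-1}\le6m\mu(x)$, where $i$ ranges over the positions allowed for $x$. A union of at most $r$ sets has measure at least $1/r$ times the sum of their measures. So the vertices $x\in S$ enter $X$ at given positions $i_x$ with probability at most $\prod_x\mu(x)\exp(-(i_x-r)b(x)/(rm))$. Summing over positions gives item 1.

The expectations in item 3 follow from item 1. The vertices of $X$ with $b\ge1/3$ that are not counted by $W$ have disjoint sets $B(x)$. So there are at most $3m$ of them, and $|X|\le9m+W$.

For item 4, take $\alpha\gg\xi$. Consider the pairs at distance at least $\alpha$ formed by terms of the sequence or vertices of $g$. By bounded differences, each is completed by at least an $\alpha^2/2$ proportion of the $(r-2)$-sets of the first $\xi m$ terms, except with probability exponentially small in $m$. Each of these terms is rejected with conditional probability at most $r^2\xi$. So, with a similar exception, at most $2r^2\xi^2m$ are rejected. This gives item 4.

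For item 2, write $\bar f=\sum_x\mu(x)f(x)$ and $v=\overline{(1-b)^2}$. If $b<1/3$, then $(1-\exp(-6b))/b\ge5/2$. Also $1/b=2-b+(1-b)^2/b$. Hence
\begin{equation}\label{size}
\E|X|\ge m+m(1-\bar b)+mv/r^2-O(1/m).
\end{equation}
Among $r$ random vertices, a given pair is close with probability $\bar b/m$. Two given disjoint pairs are both close with probability $\bar b^2/m^2$, and two given intersecting pairs with probability $\overline{b^2}/m^2$. In the last case the third pair is close or near. So a given triangle of close pairs has probability $\overline{b^2}/m^2-O(k_1/m^3)$. Any other three pairs are all close with probability $O(m^{-3})$. We expand $\P(\cC)$ by inclusion--exclusion and compare it with the same expansion of $1-\lambda_m$, in which $b\equiv1$. This gives
$$\P(\cC)=1-\lambda_m+\binom r2\frac{\bar b-1}m+O\Big(\frac{\sqrt v}{m^2}+\frac{k_1+1}{m^3}\Big).$$
On the other hand, $\P(\cC)+\binom r2(k_1-k_2)/m^2=\zeta\le1-\lambda_m+m^{-3}$. Therefore
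$$m(1-\bar b)\ge k_1-k_2-O\big(\sqrt v+(k_1+1)/m\big).$$
Since $mv/r^2-O(\sqrt v)\ge-O(1/m)$, item 2 follows from \eqref{size}.
\end{proof}

{\bf Proof of Proposition \ref{local}:}
First let $F$ be linear. We may assume that it has an edge. Choose
$$c_1\gg k_0\gg1/K\gg\tau>0.$$

\head{Case 1: $k_1\ge2\max\{k_2,k_0\}$.}
Here $\E|X|\ge m+k_1/3$. If $|X|>C_1m$ with $C_1\ge18$, then $|X|\le2W\le2W|X|/(C_1m)$. So such outcomes contribute $O(k_1/C_1)$ to $\E|X|$. For large $C_1$, the outcomes with $|X|\le C_1m$ that satisfy item 4 for $\alpha=\tau$ thus contribute at least $m+k_1/4$. As $\E\kappa=O(k_1)$, one of them has $|X|-m>\kappa/C_2$, where $C_2$ is a constant.

Delete the vertices lying in more than $C_3N^{r-2}$ non-edges of $G[X]$. There are at most $rC_2(|X|-m)/C_3$ of them. For $C_3$ large in terms of $\tau$, at least half of the surplus $|X|-m$ remains, and every pair keeps at least $\alpha'm^{r-2}/2$ completions. Theorem \ref{embed} applies to the remaining set.

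\head{Case 2: $k_2\ge k_0$ and $k_1<2k_2$.}
Let $t=\lceil Kk_2\rceil=O(K\tau^2m)$, so that $t\le c_1N$. Let $\sigma(z)$ be the probability that $z$ and $r-1$ random vertices form an edge in which two of the random vertices are close.

If some $z$ has $\sigma(z)\ge\tau/m$, put $Z=\{z\}$, and let a random petal consist of $r-1$ random vertices conditioned on this event. It contains $x$ with probability $O(\mu(x)/\tau)$. Otherwise put $Z=\emptyset$, and let a random petal consist of $r$ random vertices conditioned on forming an edge with a close pair. It contains $x$ with probability $O(\mu(x)(\sigma(x)+\tau^2/m)m^2/k_2)$. In both cases
\begin{equation}\label{petal}
t\,\P(x\in\text{petal})=O(K\tau)\,m\mu(x)\le m\mu(x).
\end{equation}

Take $t$ independent petals, independently of $X$. Discard each petal having a vertex close to $Z$ or to another petal. By \eqref{petal}, a given petal is discarded with probability $O(K\tau)\le1/2$.

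Remove from $X$ the $W$ vertices in near pairs. The others have mutual distances greater than $1/2$. Next remove those close to $Z$ or to a surviving petal, and add $Z$ and these petals. Each added vertex is close to at most one vertex removed in this step. The two vertices of a close pair account for at most one between them, as $3\tau<1/2$. So each surviving petal increases the size by at least one.

Define $M$ for the new set as in Lemma \ref{sun}. Its members contain no close pair and meet each petal at most once. By \eqref{petal} and item 1, we expect $O(k_1m^{r-2})$ members avoiding $Z$ and $O(\zeta m^{r-1})=O(m^{r-2})$ meeting $Z$. Delete each vertex outside $Z$ that lies in more than $c_1N^{r-2}$ members, together with its petal if it has one. The expected loss is $O(k_1+1)$. So the expected final size is at least $m+t/2-O(k_2+1)\ge N$. Take an outcome with at least $N$ vertices, and delete vertices outside the sunflower until $N$ remain. Lemma \ref{sun} applies.

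\head{Case 3: $k_1,k_2\le2k_0$.}
Obtain $X^*$ from $X$ by deleting the vertices in near pairs and those in more than $c_1N^{r-2}$ non-edges of $G[X]$. If $|X^*|\ge N$ in some outcome, Lemma \ref{sun} applies with the empty sunflower. So assume that $|X^*|\le m$ always. We have $\E|X\setminus X^*|=O(k_0)$ and $\E|X^*|\ge m-O(k_0)$.

Fix a set $g$ of at most $r$ vertices. By Markov's inequality, with probability at least $1/2$ the outcome is {\it good} for $g$, in the following sense: $X=X^*$, $|X|=m$, $\kappa=O(k_0)$, item 4 holds for $\alpha=1/8$, and each $z\in g$ forms $O(N^{r-2})$ non-edges with vertices of $X$.

\medskip
{\it Subcase 3a: all distances between distinct vertices exceed $1/8$.}
If all weights are at least $1/(20m)$, then $|\overline G|=O(k_0N^{r-2})$, and Lemma \ref{sun} applies to any $N$ vertices. Otherwise take $y$ of smaller weight. Then $\P(y\in X)\le0.3$, so some outcome with $y\notin X$ is good for $\{y\}$. Theorem \ref{embed} applies to $X\cup\{y\}$, with $p=0$.

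\medskip
{\it Subcase 3b: two distinct vertices have distance at most $1/8$.}
Let $g$ be an edge containing them, and take an outcome good for $g$. At most $r-1$ vertices of $X$ are within distance $1/8$ of $g$, as $3/8<1/2$. Let $X'$ consist of $N-r$ of the others. Map an edge $e_0$ of $F$ onto $g$. We extend this map to a bijection onto $g\cup X'$, again calling the vertices of $F$ rows.

Let $A$ be the set of $x\in X'$ which, together with some $z\in g$, lie in more than $c_1N^{r-2}$ non-edges inside $X'\cup\{z\}$. Then $|A|=O(1)$. Give the vertices of $A$ random rows one at a time. Call an edge {\it connecting} if it joins $e_0$ to one of these rows. By avoiding $O(1)$ rows at each step, we make the connecting edges for different vertices of $A$ disjoint outside $e_0$. Fill the other $r-2$ rows of each connecting edge with a random completion of its pair by unused vertices of $X'$, in random order. There are $\Omega(N^{r-2})$ choices each time. Finish with a uniformly random bijection.

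Any $j\le r$ rows outside $e_0$ receive prescribed vertices with probability $O(N^{-j})$. For rows not assigned to $A$, this also holds given the rows of $A$. So we expect $O(k_0)$ edges disjoint from $e_0$ to be mapped to non-edges. There are $O(1)$ non-connecting edges that meet $e_0$ and another row filled before the last step. Each is mapped to a non-edge with probability $O(1/N)$. Fix the choices before the last bijection so that the conditional expected number of failures of these two kinds is at most $c_0/2$.

Each remaining edge has one row in $e_0$ and $r-1$ free rows. The bad events for these edges have total probability $O(1/N)$ at each free row, and $O(c_1)$ at each free vertex by the definition of $A$. Lemma \ref{LLL} completes the embedding. This settles the linear case.

\medskip
Finally, suppose that $F$ has maximum degree at most $cm$. Take $\tau=0$, so that close means equal and $k_2=0$. Run Case 1 if $k_1\ge2k_0$. Otherwise run the opening of Case 3 and Subcase 3a. Omit item 4 throughout; the assumption on distances is then not needed. In every case we obtain $N$ vertices, each lying in $O(N^{r-2})$ non-edges among them. Map $F$ onto these by a random bijection. The bad events at each vertex on either side have total probability $O(c)$, so Lemma \ref{LLL} applies for small $c$.
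\qed

\section{From stability to exactness}

In this section $n(F)=m+1$ and $H=H^F_{m+1}$. We analyze one vertex at a time using a random transversal, as in \cite{LMR,NY}.

\begin{lemma}\label{match}
Let $v$ be large. An $(r-1)$-graph on $v$ vertices with at most $r^2v^{r-2}$ non-edges, at most $0.95\binom{v-1}{r-2}$ of them at each vertex, has a matching of size $\lfloor v/(r-1)\rfloor$. Consequently every large linear $r$-graph is rigid.
\end{lemma}
\begin{proof}
Only $O(1)$ vertices lie in more than $c_1v^{r-2}$ non-edges. Cover them greedily by disjoint edges. Place a largest possible matching at random on the other vertices and apply Lemma \ref{LLL}.

A link as in the definition of rigidity has at most $\binom{m-1}{r-2}$ non-edges. So at most one vertex lies in more than $0.9\binom{m-1}{r-2}$ of them. Cover that vertex by an edge and apply the first part to the rest. We get a matching of size $\lfloor m/(r-1)\rfloor$, and the link of any vertex of a linear $F$ fits into it.
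\end{proof}

\begin{lemma}\label{degree}
Let $F$ be rigid. Suppose that $F$ has an uncovered pair, or that $F$ is linear and $m$ is large. There is $\ve>0$ such that the following holds for large $n$. Let $G$ be an $H$-free $r$-graph on $n$ vertices with minimum degree at least $(1-\ve)\binom{m-1}{r-1}(n/m)^{r-1}$. If $G$ contains all but $\ve n^r$ edges of a copy of $T_r(n,m)$, then $G$ is $m$-partite.
\end{lemma}
\begin{proof}
Suppose not, and take a sequence of counterexamples with $\ve\to0$ and $n\to\infty$. Let $V_1,\dots,V_m$ be the parts. A set is {\it crossing} if it meets each part at most once. A vertex has {\it type} $i$ if its link contains all but $o(n^{r-1})$ of the crossing $(r-1)$-sets that avoid $V_i$. All but $o(n)$ vertices of $V_i$ have type $i$. Note that if $F$ covers pairs, then it is a large Steiner system and $H=F$.

\head{Claim 4.} If $F$ has an uncovered pair, no edge contains two vertices of the same type. If $F$ covers pairs, this holds for the edges all of whose vertices have types.

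\medskip
{\it Proof of Claim 4.}
Let $g$ be such an edge, with $u,v\in g$ of type $i$. Choose $n(H)$ random vertices in each part. With probability $1-o(1)$, all their crossing $r$-sets are edges, and each vertex of $g$ that has a type has all the edges to them that its type prescribes.

If $F$ has an uncovered pair, map it to $u,v$ and use $g$ for the edge of $H$ through it. Put the other core vertices in distinct parts other than $V_i$, and complete $H$ greedily. If $F$ covers pairs, map one edge onto $g$. Put the other $m+1-r$ vertices in distinct parts that are not types of vertices of $g$. By linearity this embeds $F$. Both cases contradict $H\not\subseteq G$.
\qed

Fix any vertex $w$. Let $Q$ consist of one random vertex from each part, and let $L_Q$ be the link of $w$ on $Q$.

\head{Claim 5.} The link of $w$ has $o(n^{r-1})$ sets that are not crossing.

\medskip
{\it Proof of Claim 5.}
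If $F$ has an uncovered pair, this follows from Claim 4. Otherwise suppose that there are $s(n/m)^{r-1}$ such sets, with $s$ bounded away from $0$. Put $D=\binom{m-1}{r-2}$. Counting all non-crossing sets gives $s\le(r-2)D$. The degree of $w$ shows that $L_Q$ has at most $D+s+o(1)$ non-edges on average. So it has at most $1.3(D+s)$ with probability at least $1/5$.

Let $j=1$ if $s\le D/5$, and $j=2r$ otherwise. For such a $Q$, at most $j$ vertices lie in more than $0.9D$ non-edges. Only $O(D/m)(n/m)^{r-1}$ non-crossing sets meet a given part. So we can choose $j$ non-crossing sets of the link, no two meeting a common part, each at random from $\Omega(n^{r-1})$ possibilities. With probability $1-o(1)$, all crossing $r$-sets in the union of these sets and $Q$ are edges.

The $j$ sets meet at most $j(r-2)$ parts. Hence $Q$ has $m-j(r-1)$ vertices in other parts, each lying in at most $0.9D$ non-edges. As $r-1$ divides $m$, Lemma \ref{match} gives a perfect matching on them. Map a vertex of $F$ to $w$, and map its link to this matching and the $j$ sets. By linearity all other edges become crossing sets. So $F\subseteq G$, a contradiction.
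\qed

\head{Claim 6.} The vertex $w$ has a type.

\medskip
{\it Proof of Claim 6.}
Call $x$ {\it weak} if $d_G(\{w,x\})\le n^{r-5/2}$. Delete from the link of $w$ the $o(n^{r-1})$ sets containing a weak vertex. By Claim 5, $\E|L_Q|\ge\binom{m-1}{r-1}-o(1)$. With probability $1-o(1)$, the set $Q$ is complete and its pairs have codegree $\Omega(n^{r-2})$. We consider only such $Q$.

Suppose that $F$ has an uncovered pair, that $Q$ has no weak vertex, and that $|L_Q|\ge\binom{m-1}{r-1}$. Then $Q\cup\{w\}$ contains $F$. This follows from rigidity if $L_Q$ has no isolated vertex. Otherwise $L_Q$ is complete on $m-1$ vertices, and we map an uncovered pair to $w$ and the isolated vertex. The codegrees allow us to extend $F$ greedily to $H$, which is impossible.

So $|L_Q|\le\binom{m-1}{r-1}$, and the inequality is strict unless $Q$ has a weak vertex. Thus $Q$ has a weak vertex with probability $1-o(1)$. It follows that all but $o(n)$ vertices of some $V_i$ are weak. The degree of $w$ now forces it to have type $i$.

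If $F$ covers pairs, rigidity shows in the same way that, with probability $1-o(1)$, $L_Q$ is the complete graph on $Q\setminus V_{i(Q)}$ for some $i(Q)$. Since $m>r$, two such sets $Q$ that differ in one vertex have the same $i(Q)$. Resampling the vertices one at a time shows that $i(Q)$ takes a single value $i$ with probability $1-o(1)$. So $w$ has type $i$.
\qed

Since $w$ was arbitrary, every vertex has a type. By Claim 4 the types form an $m$-partition of $G$, a contradiction.
\end{proof}

{\bf Proof of Theorem \ref{exact}:}
Suppose that $F$ is not rigid, and take an $F$-free extension of $K^r_m$ as in the definition. Replace each vertex of $K^r_m$ by $q$ copies. The resulting graph has $n=qm+1$ vertices and at least $|T_r(n,m)|$ edges, and it is not $m$-partite. An $(m+1)$-set with all pairs covered consists of the added vertex and one vertex from each part, so it contains no $F$. Hence the graph is $H$-free, and $T_r(n,m)$ is not the unique extremal graph.

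Now let $F$ be rigid, and let $G$ be $H$-free with $n$ vertices and $|G|\ge|T_r(n,m)|$. While the current graph, on $n'$ vertices, has a vertex of degree less than $|T_r(n',m)|-|T_r(n'-1,m)|$, delete that vertex. Each deletion raises the excess over $|T_r(n',m)|$ by at least one. So we stop at a graph $G'$ with $\binom{n'}r\ge n-n'$, and $n'$ is large.

An $H$-free graph on $n'$ vertices can be made $\cK^F_{m+1}$-free by deleting $O(n'^{\,r-1})$ edges \cite[Lemma 7.3]{BIJ}. By stability, $G'$ has an $m$-partite subgraph with $(1-o(1))|T_r(n',m)|$ edges, and its parts must be nearly equal. By Lemma \ref{degree}, $G'$ is $m$-partite. Hence its excess is zero, nothing was deleted, and $G=T_r(n,m)$.
\qed

\section{Stability and proof of Theorem \ref{main}}

We pass from local to global stability, following the strategy of \cite{NY}, by a connectedness argument in the simplex of weightings.

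\head{Proof of Theorem \ref{main}:}
Adding isolated vertices, we may assume that $n(F)=m+1$. Take $c<1/(r-1)$ as in Proposition \ref{local}. If $F$ is linear, it is rigid by Lemma \ref{match}. Otherwise it is rigid and has an uncovered pair, by the remark after the definition of rigidity. So Lemma \ref{degree} applies to $F$.

Let $G$ be $\cK^F_{m+1}$-free and let $0<\delta\le m^{-3}$. Suppose that $p_G(\mu)>\lambda_m-\delta$. Let $\cC$ be the component containing $\mu$ of the set of weightings with $p_G\ge\lambda_m-\delta$. Choose $\mu^*$ maximizing $p_G$ on $\cC$, with support as small as possible. It is a local maximum.

As in Frankl and R\"odl \cite{FR}, the support of $\mu^*$ induces a graph that covers pairs. Otherwise $p_G$ is affine, and hence constant, under moving weight within an uncovered pair, and we could shrink the support inside $\cC$. If the support had more than $m$ vertices, Proposition \ref{local} would give a copy of $F$ in it, and hence a member of $\cK^F_{m+1}$. So it has at most $m$ vertices. In particular, $\lambda(G)\le\lambda_m$. Every $F$-free graph is $\cK^F_{m+1}$-free, so $\pi_\lambda(F)\le\lambda_m$.

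Let $f(\nu)$ be the least $\nu$-weight of a set of vertices whose deletion makes $G$ $m$-partite. This is a continuous function of $\nu$, and $f(\mu^*)=0$. Fix $\ve_0>0$ small in terms of the constant in Lemma \ref{degree}. Given $0<\ve<\ve_0$, take $\ve\gg\delta$. We claim that no $\nu\in\cC$ has $\ve<f(\nu)\le\ve_0$.

Suppose that $\nu\in\cC$ and $f(\nu)\le\ve_0$. Take a very large blowup of $G$ with proportions approximating $\nu$. It is $\cK^F_{m+1}$-free. Repeatedly delete vertices that violate the degree condition of Lemma \ref{degree}. Every subgraph has Lagrangian at most $\lambda_m$, so for small $\delta$ at most an $\ve/2$ proportion of the vertices is deleted. What remains has density close to $\lambda_m$, and it can be made $m$-partite by deleting a $2\ve_0$ proportion of its vertices. So it satisfies the hypotheses of Lemma \ref{degree}, and it is $m$-partite. The vertices of $G$ with a surviving copy therefore induce an $m$-partite graph. Hence $f(\nu)\le\ve$, which proves the claim.

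Since $\cC$ is connected and $f(\mu^*)=0$, we conclude that $f(\mu)\le\ve$. Taking $\mu$ uniform shows that $\cK^F_{m+1}$ is $m$-stable. Theorem \ref{exact} now gives the Tur\'an number and the uniqueness of the extremal graph.
\qed

\end{document}
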